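\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\arcs}{\mathcal{L}}
\newcommand{\ix}{\mathcal{X}}
\newcommand{\zed}{\mathcal{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\Eo}{\mathring{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Blow-analytic Invariance of Zeta Functions by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B05, 32S15, 32B20}

\begin{document}

\begin{abstract}
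Koike and Parusi\'nski attached to a real analytic function germ $f$ the
zeta functions $Z_{f,+}$, $Z_{f,-}$, $Z_f$, and proved that they are
rational and invariant under blow-analytic equivalence. We give a short
proof of the invariance that uses neither resolution of singularities nor
the fibration lemma of motivic integration. It consists in computing in two
ways the Euler characteristic of a set of truncated arcs on the graph of the
homeomorphism. Applied to a resolution, the same computation gives the
formulae of Denef--Loeser type, and hence the rationality.
\end{abstract}

\maketitle

In this paper we simplify the proof of the main theorem of Koike and
Parusi\'nski \cite[Theorem 4.5]{KP}: blow-analytically equivalent analytic
function germs $f,g:(\R^d,0)\to(\R,0)$ have the same zeta functions.

Blow-analytic equivalence is due to Kuo \cite{kuo}. It asks that
$f=g\circ\phi$ for a homeomorphism $\phi$ that becomes an analytic
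isomorphism after real modifications of the source and of the target. As in
\cite{KP}, the critical values of these modifications are required to lie in
the zero sets of $f$ and $g$. The first invariant of this relation, due to
Fukui \cite{fukui}, records the orders of $f$ along analytic arcs. The zeta
functions, modelled on those of Denef and Loeser \cite{DL1}, record the Euler
characteristics of the sets of truncated arcs giving each order. They are
the new ingredient in the classification of Brieskorn polynomials in
\cite{KP}.

The difficulty is that $\phi$ acts on arcs but in general not on truncated
arcs. The proof in \cite{KP} therefore goes through a resolution $\sigma$.
Following \cite[Lemma 3.4]{DL2}, the equation $\sigma(y(t))=x(t)$ is solved
by the implicit function theorem, and the map induced by $\sigma$ on
truncated arcs is shown to be piecewise a trivial fibration with affine
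fibres \cite[Lemma 4.2]{KP}. This gives Kontsevich's change of variables
formula, then an expression of the zeta functions in terms of $\sigma$, and
finally the two expressions for $f$ and $g$ are compared on a common
resolution. The change of variables formula is also the basis of the later
work on finer invariants and on arc-analytic maps in the semialgebraic
setting \cite{fichou}, \cite{campesato}, \cite{FKP}, \cite{CFKP}. For a
different construction of rational zeta functions of real germs, by
Hrushovski--Kazhdan integration, see \cite{yin}.

The paper is organized as follows. Section \ref{zeta} recalls the zeta
functions and the facts on subanalytic sets that we use. Section
\ref{counting} contains the counting argument, proposition \ref{count}. The
invariance, theorem \ref{invariance}, follows from it at once in section
\ref{invar}. The proof applies to a class of subanalytic homeomorphisms
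defined without modifications, see remark \ref{general}. In section
\ref{rational}, which is not needed for the invariance, we deduce the
formulae \cite[(1.1), (1.2)]{KP} and the rationality.

The idea is to keep the multivalued action of $\phi$ on truncated arcs as it
is. Consider the pairs
$$
(\gamma \bmod t^k,\ \phi\circ\gamma \bmod t^k),
$$
where $f\circ\gamma$ has a given order and sign, and $k$ is large. A fibre of
either projection of this set is the truncated \emph{image} of a coset
$\gamma+t^k\R\{t\}^d$, by $\phi$ or by $\phi\inv$. So there is no equation
to solve, and Taylor's formula alone shows that the fibres are affine
spaces. The dimensions of the two fibres through a point differ by the order
of the jacobian of $\phi$ along $\gamma$. This order is even because $\phi$
is a homeomorphism. Hence the two projections have images of the same Euler
characteristic.

Several ingredients come from earlier work. Taylor's formula and the
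diagonal form of the jacobian matrix along an arc are used in \cite{DL2} and
\cite{KP}. The observation that the sign of the jacobian forces a parity is
from \cite{KP}, where it is applied to the exceptional divisors. Fichou and
Shiota \cite{FS} used the {\L}ojasiewicz inequality to show that $\phi$ acts
on arcs continuously for the $t$-adic topology. The lifting of arcs to real
modifications is established in \cite{FP} and \cite{KP2}; we need only an
easy case and include a proof. What is new, to our knowledge, is the
symmetric count on the graph.

Like the proof in \cite{KP}, ours depends on the condition on critical
values. We do not know the answer to the following question.

\begin{ques}
Are the zeta functions invariant under all subanalytic homeomorphisms $\phi$
such that $\phi$ and $\phi\inv$ send analytic arcs to analytic arcs?
\end{ques}

\smallskip
\noindent\emph{Convention:} ``For small $t$'' means for all real $t\ne0$, of
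either sign, close enough to $0$. How close may depend on the arcs
considered, and so may the constants in $O(\cdot)$. We denote by $B(x,\rho)$
the closed ball and by $\jac$ the jacobian determinant. We assume
$f\not\equiv0$, since otherwise there is nothing to prove.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Zeta functions and cylinders of arcs}\label{zeta}

\subsection{The zeta functions}
Let $\arcs=\R\{t\}^d$ be the space of analytic arcs in $\R^d$, with arbitrary
origin. Let $J_k\simeq\R^{kd}$ be the space of polynomial arcs of degree
$<k$, and let $j_k$ denote the truncation modulo $t^k$ of convergent or
formal arcs. For an analytic germ $f:(\R^d,0)\to(\R,0)$ and $n\ge1$ put
$$
\zed_{n,\pm}(f)=\{\gamma\in\arcs;\ \gamma(0)=0,\
f\circ\gamma=ct^n+\cdots,\ \pm c>0\}.
$$
Membership in this set depends only on $j_{n+1}\gamma$, and
$\ix_{n,\pm}(f)=j_{n+1}(\zed_{n,\pm}(f))$ is a locally closed semialgebraic
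set. The zeta functions of \cite{KP} are
$$
Z_{f,\pm}(T)=\sum_{n\ge1}(-1)^{nd}\chi^c(\ix_{n,\pm}(f))\,T^n,
\qquad Z_f=Z_{f,+}+Z_{f,-},
$$
where $\chi^c$ is the Euler characteristic with compact supports.

\subsection{Definable sets}
\emph{Definable} means globally subanalytic. We use the following standard
facts, see \cite{vdD1} for (D1), (D2), and \cite[Chapter 4, \S2]{vdD2} for
(D3).

\begin{enumerate}
\item[(D1)] Semialgebraic sets and bounded subanalytic subsets of $\R^s$ are
definable. So is every set described from definable sets by a first order
formula.
\item[(D2)] A definable function $h:(0,\rho_0)\to\R$ satisfies
$|h(\rho)|\le\rho^{-q}$ near $0$ for some integer $q\ge1$.
\item[(D3)] For a definable set $A$, the sum $\chi(A)=\sum(-1)^{\dim C}$ over
the cells $C$ of a decomposition of $A$ is well defined. It is additive and
multiplicative, and equals $\chi^c(A)$ if $A$ is locally closed. If
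$p:A\to A'$ is a definable map and $\eta$ is an integer, then
$A'_\eta=\{a\in A';\ \chi(p\inv(a))=\eta\}$ is definable and
$\chi(p\inv(A'_\eta))=\eta\,\chi(A'_\eta)$.
\end{enumerate}

\subsection{Cylinders}
A \emph{cylinder of level $k$} is a set $S=\{\gamma\in\arcs;\ j_k\gamma\in X\}$
with $X\subset J_k$ definable. It is also a cylinder of every higher level,
and $\vol(S)=(-1)^{kd}\chi(X)$ does not depend on the level. The function
$\vol$ is additive and
\begin{equation}\label{zetavol}
Z_{f,\pm}(T)=(-1)^d\sum_{n\ge1}\vol(\zed_{n,\pm}(f))\,T^n .
\end{equation}

\begin{defn}
A set $S\subset\arcs$ lies \emph{well inside} an open set $V\subset\R^d$ if
there is an integer $r\ge1$ such that $B(\gamma(t),|t|^r)\subset V$ for every
$\gamma\in S$ and small $t$.
\end{defn}

\begin{example}\label{inside}
Let $h$ be analytic on an open set $W$. The arcs with origin in $W$ along
which $h$ has order $n$ lie well inside $W\setminus h\inv(0)$, with $r=n+1$.
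Indeed, $h=h(\gamma(t))+O(|t|^{n+1})$ on $B(\gamma(t),|t|^{n+1})$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Counting truncated arcs on a graph}\label{counting}

\begin{lem}\label{bounds}
Let $V\subset\R^d$ be open and bounded, let $\phi:V\to\R^s$ be a definable
$C^2$ map, and let $S$ lie well inside $V$. Then there is an integer $m\ge1$
such that, for every $\gamma\in S$ and small $t$, the ball
$B(\gamma(t),|t|^m)$ is contained in $V$ and on this ball
$\|D\phi\|+\|D^2\phi\|\le|t|^{-m}$.
\end{lem}

\begin{proof}
The set $K_\rho$ of points at distance $\ge\rho$ from $\R^d\setminus V$ is a
compact subset of $V$. The maximum of $\|D\phi\|+\|D^2\phi\|$ on $K_\rho$ is
a definable function of $\rho$, so by (D2) it is at most $\rho^{-q}$ for
$\rho$ near $0$. For small $t$ and $\rho=|t|^{r+1}$ we have
$B(\gamma(t),\rho)\subset K_\rho$. Take $m=q(r+1)$.
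\end{proof}

In the next statement $\phi\circ\gamma$ is defined for small $t$. It is part
of the hypothesis that it extends analytically to $t=0$.

\begin{prop}\label{count}
Let $\phi:V\to V'$ be a definable $C^2$ diffeomorphism between bounded open
subsets of $\R^d$. Let $S$, $S'$ be cylinders lying well inside $V$, $V'$
respectively, such that $\gamma\mapsto\phi\circ\gamma$ is a bijection from
$S$ onto $S'$. Suppose that, for every $\gamma\in S$ and small $t$, the
product $\jac\phi(\gamma(t))\cdot\jac\phi(\gamma(-t))$ has a fixed sign
$\varepsilon\in\{1,-1\}$. Then
$$
\vol(S')=\varepsilon\vol(S).
$$
\end{prop}

\begin{proof}
Take $m$ as in lemma \ref{bounds} for both $(\phi,S)$ and $(\phi\inv,S')$.
Fix $k>m$ such that $S$ and $S'$ are of level $k$. Put $X=j_k(S)$,
$Y=j_k(S')$, and
$$
\Gamma=\{(j_k\gamma,\ j_k(\phi\circ\gamma));\ \gamma\in S\}\subset X\times Y.
$$
The projections $p:\Gamma\to X$ and $p':\Gamma\to Y$ are onto.

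\smallskip
\emph{Linearization.} Fix $\gamma\in S$. For $l\ge k$ and $u\in\arcs$ the arc
$\gamma+t^lu$ belongs to $S$. By lemma \ref{bounds} and Taylor's formula,
\begin{equation}\label{taylor}
\phi(\gamma+t^lu)-\phi(\gamma)=t^l\,D\phi(\gamma)\,u+O(|t|^{2l-m}).
\end{equation}
The left-hand side is analytic in $t$. Taking for $u$ the vectors of the
standard basis, we see that $D\phi(\gamma(t))$ differs from a meromorphic
matrix by $O(|t|^{l-m})$. As $l$ is arbitrary, $D\phi(\gamma(t))$ has an
asymptotic expansion $A$ with entries in $\R((t))$, valid on both sides of
$t=0$. Its poles have order at most $m$ by lemma \ref{bounds}. The same
applies to $\phi\inv$ along $\phi\circ\gamma$, and by the chain rule the
expansion obtained is $A\inv$. Write $A$ in Smith normal form:
$$
A=P\diag(t^{e_1},\dots,t^{e_d})\,Q,\qquad P,Q\in GL_d(\R[[t]]),\quad |e_i|\le m.
$$
Then $\jac\phi(\gamma(t))\sim c\,t^{e_1+\cdots+e_d}$ with $c\neq0$, so that
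\begin{equation}\label{parity}
(-1)^{e_1+\cdots+e_d}=\varepsilon .
\end{equation}
Since $2k-m>k$, formula \eqref{taylor} with $l=k$ gives
\begin{equation}\label{linear}
j_k\big(\phi(\gamma+t^ku)\big)=j_k\big(\phi(\gamma)\big)+j_k(t^kAu).
\end{equation}

\smallskip
\emph{The set $\Gamma$ is definable.} The right-hand side of \eqref{linear}
depends only on $j_ku$. Hence $j_k(\phi\circ\gamma)$ depends only on
$j_{2k}\gamma$. Thus a pair $(\alpha,\beta)\in X\times Y$ is in $\Gamma$ if
and only if there is $\gamma\in J_{2k}$ such that $j_k\gamma=\alpha$ and
$t^{-k}(\phi(\gamma(t))-\beta(t))$ is bounded for small $t$. This is a first
order condition.

\smallskip
\emph{The fibres.} The arcs with the same truncation as $\gamma$ are the
$\gamma+t^ku$. So, by \eqref{linear}, the fibre of $p$ through
$(j_k\gamma,j_k(\phi\circ\gamma))$ is a translate of the image of the linear
map $J_k\to J_k$, $u\mapsto j_k(t^kAu)$. The matrices $P$ and $Q$ act
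invertibly on $J_k$, and multiplication by $t^{k+e_i}$ on $\R[t]/(t^k)$ has
rank $\max(-e_i,0)$. Therefore this fibre is an affine space of dimension
$$
a=\sum_i\max(-e_i,0).
$$
Exchanging $\phi$ and $\phi\inv$ replaces $A$ by $A\inv$. Hence the fibre of
$p'$ through the same point is an affine space of dimension
$$
b=\sum_i\max(e_i,0).
$$
Since $b-a=\sum e_i$, formula \eqref{parity} gives
$(-1)^b=\varepsilon(-1)^a$.

\smallskip
\emph{The count.} For $\eta=\pm1$ let $X_\eta\subset X$, resp.
$Y_\eta\subset Y$, be the set over which the fibre of $p$, resp. $p'$, has
Euler characteristic $\eta$. We have just shown that $X=X_1\sqcup X_{-1}$,
$Y=Y_1\sqcup Y_{-1}$, and
$p\inv(X_\eta)=(p')\inv(Y_{\varepsilon\eta})$. By (D3),
$$
\eta\,\chi(X_\eta)=\varepsilon\eta\,\chi(Y_{\varepsilon\eta}).
$$
Dividing by $\eta$ and adding the two equalities we get
$\chi(X)=\varepsilon\chi(Y)$.
\end{proof}

\begin{example}
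The following map is a variant of a known non-Lipschitz blow-analytic
homeomorphism, cf. \cite{FP}. Let
$$
\phi(x,y,z)=\Big(x,\ y,\ z+\frac{x^5y}{x^6+y^4}\Big),
$$
extended by the identity on the $z$-axis. Along $\gamma=(t^2,t^3,0)$,
$$
Au=(u_1,\ u_2,\ u_3+t\inv u_1-\tfrac12t^{-2}u_2),\qquad (e_1,e_2,e_3)=(-2,0,2).
$$
However large $k$ is, $j_k\gamma$ leaves undetermined the last two
coefficients of the third component of $j_k(\phi\circ\gamma)$, and similarly
for $\phi\inv$. Both fibres of $\Gamma$ are planes.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Invariance of the zeta functions}\label{invar}

We use the definitions of \cite[Section 4]{KP}. A \emph{real modification} is
a proper surjective analytic map $\mu$ of real manifolds whose
complexification $\mu^*$, defined near the real locus, is an isomorphism
onto its image outside a closed nowhere dense set. Two germs
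$f,g:(\R^d,0)\to(\R,0)$ are \emph{blow-analytically equivalent} if there are
\begin{itemize}
\item real modifications $\mu:(M,\mu\inv(0))\to(\R^d,0)$ and
$\mu':(M',{\mu'}\inv(0))\to(\R^d,0)$, with critical values in $f\inv(0)$ and
$g\inv(0)$ respectively,
\item an analytic isomorphism $\Phi:(M,\mu\inv(0))\to(M',{\mu'}\inv(0))$ and
a homeomorphism germ $\phi$ of $(\R^d,0)$,
\end{itemize}
such that $\phi\circ\mu=\mu'\circ\Phi$ and $f=g\circ\phi$.

The following lemma is known, cf. \cite[Section 5]{FP}, \cite{KP2}.

\begin{lem}\label{lifting}
Let $\mu$ be a real modification of $(\R^d,0)$ with critical values in
$f\inv(0)$. Then $\mu$ is an analytic isomorphism over the complement of
$f\inv(0)$. Every analytic arc $\gamma$ at $0$ with $f\circ\gamma\not\equiv0$
is of the form $\mu\circ\tilde\gamma$ for a unique analytic arc
$\tilde\gamma$.
\end{lem}

\begin{proof}
The map $\mu^*$ is injective on $\{\jac\mu^*\ne0\}$. Otherwise it would send
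two disjoint open sets isomorphically onto the same open set, and so would
not be injective outside any nowhere dense set. As $\mu$ is onto, this gives
the first claim and the uniqueness of $\tilde\gamma$.

Since $\mu$ is proper and onto, the closure of the semianalytic set
$\{(y,t);\ \mu(y)=\gamma(t),\ t>0\}$ meets $\{t=0\}$. By the curve selection
lemma \cite{loj} and a reparametrization, there are an analytic arc $\delta$
and an integer $q\ge1$ with $\mu(\delta(s))=\gamma(s^q)$. This identity
extends to complex $s$ near $0$. The holomorphic function
$\jac\mu^*(\delta(s))$ is non-zero for $s>0$ near $0$, hence for all complex
$s\ne0$ near $0$. By injectivity, $\delta(\zeta s)=\delta(s)$ whenever
$\zeta^q=1$. Thus $\delta(s)=\tilde\gamma(s^q)$ with $\tilde\gamma$ analytic.
\end{proof}

\begin{thm}[Koike--Parusi\'nski]\label{invariance}
If the analytic function germs $f,g:(\R^d,0)\to(\R,0)$ are blow-analytically
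equivalent, then $Z_{f,+}=Z_{g,+}$, $Z_{f,-}=Z_{g,-}$, and $Z_f=Z_g$.
\end{thm}

\begin{proof}
Let $U$ be a small open ball centred at $0$, and put
$V=U\setminus f\inv(0)$, $V'=\phi(U)\setminus g\inv(0)$. The graph of $\phi$
over $\overline U$ is the image of the compact semianalytic set
$\mu\inv(\overline U)$ by $(\mu,\mu'\circ\Phi)$, so it is definable. By lemma
\ref{lifting}, $\phi=\mu'\circ\Phi\circ\mu\inv$ is an analytic diffeomorphism
from $V$ onto $V'$. By the same lemma for $\mu$ and $\mu'$, and because
$f=g\circ\phi$, composition with $\phi$ is a bijection from
$\zed_{n,\pm}(f)$ onto $\zed_{n,\pm}(g)$. These cylinders lie well inside $V$
and $V'$ by example \ref{inside}.

Being a homeomorphism of the connected set $U$ onto an open subset of $\R^d$,
the map $\phi$ has the same local degree at all points of $U$. On $V$ this
degree is the sign of $\jac\phi$. So proposition \ref{count} applies with
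$\varepsilon=1$ and gives
$\vol(\zed_{n,\pm}(f))=\vol(\zed_{n,\pm}(g))$ for all $n$. We conclude by
\eqref{zetavol}.
\end{proof}

\begin{rem}\label{general}
The proof shows that the zeta functions of $f$ and $g$ coincide whenever
$f=g\circ\phi$ for a subanalytic homeomorphism germ $\phi$ with the following
two properties. It is a $C^2$ diffeomorphism between the complements of the
zero sets, and both $\phi$ and $\phi\inv$ send the analytic arcs at $0$ that
are not contained in the zero sets to analytic arcs.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Formulae in terms of a resolution}\label{rational}

Let $\sigma:(M,E_0)\to(\R^d,0)$, $E_0=\sigma\inv(0)$, be a real modification
that is an isomorphism over the complement of $f\inv(0)$ and makes
$f\circ\sigma$ and $\jac\sigma$ simultaneously normal crossings. Such a
$\sigma$ exists by \cite{hironaka}, \cite{BM}. Let $E_i$ be the (smooth)
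components of $(f\circ\sigma)\inv(0)$, and let $N_i$ and $\nu_i-1$ be the
multiplicities of $f\circ\sigma$ and $\jac\sigma$ along $E_i$. Let $\Eo_I$ be
the set of points that lie on $E_i$ exactly for $i\in I$. Near a point of a
connected component $C$ of $\Eo_I$, the $E_i$ cut out $2^{|I|}$ orthants.
Denote by $\alpha_\pm(C)$ the number of those on which $\pm f\circ\sigma>0$.

\begin{thm}[Koike--Parusi\'nski]\label{DL}
The zeta functions of $f$ are rational. More precisely,
$$
Z_{f,\pm}(T)=\sum_{I\ne\emptyset}(-1)^{|I|}
\sum_{C\subset\Eo_I}\alpha_\pm(C)\,\chi^c(C\cap E_0)
\prod_{i\in I}\frac{(-1)^{\nu_i}T^{N_i}}{1-(-1)^{\nu_i}T^{N_i}},
$$
and $Z_f$ is given by the same formula with $2^{|I|}$ in place of
$\alpha_\pm(C)$.
\end{thm}

\begin{proof}
Embed $M$ as a closed analytic submanifold of some $\R^s$ \cite{grauert}, and
let $U$ be a small open ball centred at $0$. Partition the compact set $E_0$
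into finitely many definable sets $F$ with the following properties. Each
$F$ lies in one component $C$ of some $\Eo_I$, and in an open coordinate cube
$W\subset\sigma\inv(U)$ that is relatively compact in a larger chart. Near
$F$,
$$
f\circ\sigma=w\prod_{i\in I}y_i^{N_i},\qquad
\jac\sigma=w'\prod_{i\in I}y_i^{\nu_i-1},
$$
where $w$, $w'$ do not vanish and $w$ has constant sign.

Fix the sign $\pm$, a set $F$, and positive integers $k_i$, $i\in I$. Put
$n=\sum k_iN_i$. Let $S$ be the set of arcs $y$ with $y(0)\in F$ and
$\ord y_i=k_i$ for $i\in I$, such that the leading coefficient of
$f\circ\sigma\circ y$ has sign $\pm$. Let $S'=\{\sigma\circ y;\ y\in S\}$. By
lemma \ref{lifting}, $\zed_{n,\pm}(f)$ is the disjoint union of the finitely
many sets $S'$ with the given $n$. The set $S$ is a cylinder of level $n+1$,
and $j_{n+1}(S)$ is the product of $F$, of $\alpha_\pm(C)$ open orthants of
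$\R^{|I|}$, and of $\R^{nd-\sum k_i}$. Hence
$$
\vol(S)=(-1)^{d+|I|+\sum k_i}\,\alpha_\pm(C)\,\chi(F).
$$

We apply proposition \ref{count} to $\sigma:V\to V'$, where
$V=W\setminus(f\circ\sigma)\inv(0)$ and $V'=\sigma(V)$. By example
\ref{inside}, $S$ lies well inside $V$. We must check that $S'$ is a cylinder
lying well inside $V'$. Take $m$ as in lemma \ref{bounds} for
$\sigma\inv:U\setminus f\inv(0)\to\R^s$ and $\zed_{n,\pm}(f)$. For
$\gamma=\sigma\circ y\in S'$ and small $t$, the mean value inequality gives,
in $\R^s$,
$$
|\sigma\inv(x)-y(t)|\le|t|^{-m}\,|x-\gamma(t)|
\qquad\text{for } x\in B(\gamma(t),|t|^m).
$$
Let $k=m+n+1$. For small $t$ the ball $B(\gamma(t),|t|^k)$ lifts into $V$, so
$S'$ lies well inside $V'$. Moreover, an arc congruent to $\gamma$ modulo
$t^k$ belongs to $\zed_{n,\pm}(f)$, and its lift is congruent to $y$ modulo
$t^{n+1}$, hence belongs to $S$. Finally $j_k(S')$ is definable, being the
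image of $j_k(S)$ by the map induced by $\sigma$. Thus $S'$ is a cylinder of
level $k$.

Along the arcs of $S$ the jacobian of $\sigma$ has order
$\sum k_i(\nu_i-1)$. So proposition \ref{count} gives
$$
(-1)^d\vol(S')\,T^n=(-1)^{|I|}\,\alpha_\pm(C)\,\chi(F)
\prod_{i\in I}\big((-1)^{\nu_i}T^{N_i}\big)^{k_i}.
$$
By \eqref{zetavol}, summing over the $k_i\ge1$ and over $F$ yields the formula
for $Z_{f,\pm}$. The one for $Z_f$ follows from
$\alpha_+(C)+\alpha_-(C)=2^{|I|}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
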